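# Double covers decide which minor-hitting problems are single-exponential in treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every minor-closed class 𝒞, the optimal dependence on the treewidth $w$ of weighted vertex deletion to 𝒞. If 𝒞 is closed under a simple doubling operation, the problem is solvable in time $2^{O(w)}n$. Otherwise it has no $2^{o(w\log w)}n^{O(1)}$ algorithm, which matches the general upper bound of Baste, Sau and Thilikos. The criterion is decidable from the forbidden minors. We obtain the same dichotomy without weights for every family of connected forbidden minors, and for every single forbidden minor, connected or not. Previously a dichotomy was known for a single connected forbidden minor. Our lower bounds assume only FPT ≠ W[1], and not the Exponential Time Hypothesis.

## 1. Introduction

For a graph class 𝒞, the problem 𝒞-DELETION asks for a smallest set $S\subseteq V(G)$ with $G-S\in\mathcal C$. In WEIGHTED 𝒞-DELETION the vertices have nonnegative integer weights, and arithmetic on weights has unit cost. We write $n$ and $w$ for the order and treewidth of $G$.

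Unless stated otherwise, 𝒞 is a fixed infinite minor-closed class other than the class of all graphs. For the remaining minor-closed classes the problem is trivially polynomial.

### Previous results

FEEDBACK VERTEX SET, where 𝒞 is the class of forests, is solvable in time $2^{O(w)}n^{O(1)}$ [5, 10]. Bonnet, Brettell, Kwon and Marx [7] asked which of its generalizations share this running time. For classes defined by blocks of bounded size, they showed that the answer depends on whether the allowed blocks are chordal. Włodarczyk [21] later gave a single-exponential algorithm for deletion to chordal graphs.

Baste, Sau and Thilikos [1–4] set out to classify all minor-closed classes. They proved the following, with lower bounds under the Exponential Time Hypothesis (ETH).

- For every minor-closed 𝒞, the problem is solvable in time $2^{O(w\log w)}n^{O(1)}$. Their dynamic program keeps a cheapest partial solution in each equivalence class of boundaried graphs, so it also works with weights.
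- Suppose 𝒞 is defined by **one connected** forbidden minor $H$. Then the problem is single-exponential exactly when $H$ is a minor of the *banner* other than $P_5$. The banner is a 4-cycle with a pendant edge, and $P_5$ is the five-vertex path.
- The general upper bound is also tight for families of connected graphs that each have a block with at least five edges. This includes Pilipczuk's lower bound for planarization [19].

Lee, Sharma and Wiederrecht [15] recently studied such lower bounds for parameters larger than treewidth. To my knowledge, the classification has remained open, even for families of connected graphs.

In addition, two 2026 preprints announce subexponential algorithms for 3-SAT [8, 18], which removes the basis of ETH lower bounds. This has prompted work on lower bounds under FPT ≠ W[1] [12, 13, 17].

### The criterion

A *hubbed graph* is a graph $J$ with a distinguished, possibly empty, set $X$ of vertices called *hubs*. For two graphs with the same hubs, $J+J'$ is their disjoint union with corresponding hubs identified. We write $m\cdot J$ for the sum of $m$ copies. Parallel edges are always merged. We call $J$ **repeatable** if $m\cdot J\in\mathcal C$ for all $m\ge1$.

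A **pattern** is a hubbed graph $R$ with two non-hub vertices $s,t$ whose distance in $R-X$ is finite and at least 4. Form $R^r$ from $r\cdot R$ by identifying the vertex $t$ of each copy with the vertex $s$ of the next, cyclically. Thus $R^1$ is $R$ with $s$ and $t$ identified, and $R^2-X$ is a double cover of $R^1-X$.

> **Definition.** A pattern $R$ is a **witness** for 𝒞 if $R^1$ is repeatable and $R^2$ is not. It is *hub-free* if $X=\emptyset$.

For example, if $R$ is a path with four edges, then $R^1=C_4$ and $R^2=C_8$. This is a witness for any class that contains all disjoint unions of 4-cycles but does not contain $C_8$.

### Results

All lower bounds below assume FPT ≠ W[1]. They hold even when a path decomposition of width $w$ is given. As usual, $o(\cdot)$ refers to a computable bound.

**Theorem 1 (dichotomy).**

- (a) If 𝒞 has no witness, WEIGHTED 𝒞-DELETION is solvable deterministically in time $2^{O(w)}n$.
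- (b) If 𝒞 has a witness, WEIGHTED 𝒞-DELETION has no $2^{o(w\log w)}n^{O(1)}$ algorithm, even if all but a constant number of vertices have weight 1.
- (c) In either case, 𝒞-DELETION has no $2^{o(w)}n^{O(1)}$ algorithm.
- (d) Given the forbidden minors of 𝒞, it is decidable whether 𝒞 has a witness.

So the optimal dependence is always $2^{\Theta(w)}$ or $2^{\Theta(w\log w)}$. The next three results concern the unweighted problem.

**Theorem 2.** If 𝒞 has a hub-free witness, then 𝒞-DELETION cannot be solved, even up to any fixed additive error, in time $2^{o(w\log w)}n^{O(1)}$. This includes every class of unbounded treewidth. If 𝒞 has no hub-free witness, the problem can be solved up to a constant additive error in time $2^{O(w)}n$.

A *2-lift* of a graph replaces each vertex $v$ by $v_0,v_1$. It replaces each edge $uv$ either by $u_0v_0,u_1v_1$ or by the *crossed* pair $u_0v_1,u_1v_0$. It is *triangle-preserving* if every triangle has an even number of crossed edges.

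**Theorem 3 (connected families).** Suppose all forbidden minors of 𝒞 are connected. If 𝒞 is closed under triangle-preserving 2-lifts, then 𝒞-DELETION is solvable in time $2^{O(w)}n$. Otherwise it has no $2^{o(w\log w)}n^{O(1)}$ algorithm.

**Theorem 4 (one forbidden minor).** Let $H$ be any graph with an edge. If every component of $H$ is a minor of the banner other than $P_5$, then deletion to $H$-minor-free graphs is solvable in time $2^{O(w)}n$. Otherwise it has no $2^{o(w\log w)}n^{O(1)}$ algorithm.

One case is not settled in general: the *exact unweighted* problem for a class that has witnesses, but only witnesses with hubs. Such a class must have a disconnected forbidden minor. Theorem 1 settles its weighted problem, and Theorem 2 settles its unweighted problem up to an additive constant.

The idea behind the criterion is as follows. In single-exponential time we can check local conditions and acyclicity, and such checks also accept the double covers of an accepted graph. We show that for minor-closed classes this is the only obstacle.

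## 2. Tools

A *hole* is an induced cycle of length at least 4, and a graph is *chordal* if it has no hole. We use the following standard facts.

1. A minor-closed class has finitely many minimal forbidden minors. If it excludes a planar graph, its treewidth is bounded by a computable function of that graph [20].
2. A nice tree decomposition of width $O(w)$ with $O(wn)$ nodes can be found in time $2^{O(w)}n$ [6].
3. A chordal graph has a *perfect elimination order*, in which the later neighbours of each vertex form a clique. The order can be chosen to end with any prescribed ordered clique.
4. Satisfiability of monadic second-order (MSO) sentences on graphs of a given bounded treewidth is decidable. MSO properties can be pulled back effectively along MSO transductions [9].

We also use types. A *named graph* is a graph in which some vertices carry distinct names. The gluing $J\oplus K$ identifies equally named vertices. Two named graphs $J,J'$ have the same **type** if they use the same names and
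$$J\oplus K\in\mathcal C\iff J'\oplus K\in\mathcal C\qquad\text{for all named graphs }K.$$
Since 𝒞 is MSO-definable, there are finitely many types over each finite set of names [9]. Gluing, renaming and forgetting a name are well defined on types. In particular, the types over a finite set of names form a finite commutative monoid under $\oplus$.

## 3. Classes without a hub-free witness

The *core* $\mathcal C^\circ$ consists of the graphs that are repeatable with no hubs. It is a minor-closed subclass of 𝒞, and any disjoint union of copies of one of its members is again a member. Having no hub-free witness means that
$$R^1\in\mathcal C^\circ\ \Longrightarrow\ R^2\in\mathcal C^\circ\qquad\text{for every hub-free pattern }R.\tag{1}$$

Let $B_m$ consist of $m$ four-cycles sharing one vertex. The *domino* consists of two 4-cycles sharing one edge. Note that a connected graph has a $B_2$ minor if it has two cycles of length at least 4 that share at most one vertex.

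**Lemma 5.** If (1) holds, then $\mathcal C^\circ$ contains none of $B_2$, $K_{2,3}$ and the domino.

*Proof.* Let $G\in\mathcal C^\circ$, and let $uv$ be an edge that lies on a cycle but in no triangle. To *twist* $uv$, take two copies of $G-uv$ and add the edges $u_0v_1$ and $u_1v_0$. The result is $R^2$, where $R$ is $G-uv$ with a new vertex $t$ adjacent to $u$, and $s=v$. Since $R^1=G$, the twisted graph is in $\mathcal C^\circ$.

In $K_{2,3}$ or the domino, fix a 4-cycle and twist an edge outside it. This gives a connected graph with two disjoint 4-cycles. It therefore suffices to rule out $B_2\in\mathcal C^\circ$.

Twisting an edge of $B_m$ gives an 8-cycle with copies of $B_{m-1}$ attached at two opposite vertices. Contracting half of the 8-cycle gives $B_{2m-1}$. So if $B_2\in\mathcal C^\circ$, then every $B_m$ is in $\mathcal C^\circ$.

Choose $h\ge3$ with $K_h\notin\mathcal C$. Fix a spanning tree of $K_h$, and subdivide each non-tree edge three times to obtain $G_0$. Contracting the tree edges one at a time gives graphs $G_0,G_1,\dots,G_{h-1}$, the last of which is some $B_m$.

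Suppose $G_{i+1}=G_i/st$, and put $R=G_i-st$. There is an $s$–$t$ path in $R$ because $G_i$ has no bridge. Every such path traverses a subdivided edge, so $R$ is a pattern. We have $R^1=G_{i+1}$. Also $G_i$ is a minor of $R^2$, since an $s$–$t$ path in the second copy replaces the missing edge of the first.

By (1) and downward induction, $G_0\in\mathcal C^\circ$. This contradicts $K_h\notin\mathcal C$. ∎

**Lemma 6.** Assume (1), and let $G\in\mathcal C^\circ$ be connected. Then $G$ contains no $K_5$ and at most one hole. If $Q$ is a hole and $Y$ is a component of $G-V(Q)$, then $N(Y)$ is a clique and $G[Y\cup N(Y)]$ is chordal.

*Proof.* We apply Lemma 5. The graph $K_5$ contains $K_{2,3}$. Two nonadjacent neighbours of $Y$ on $Q$ would also give a $K_{2,3}$ minor, so $N(Y)$ is a clique.

A hole in $G[Y\cup N(Y)]$ would meet $Q$ in at most one vertex or in exactly one edge. These cases give a $B_2$ minor and a domino minor, respectively.

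Finally, a hole other than $Q$ would meet some $Y$. Since $N(Y)$ is a clique, it would lie in $G[Y\cup N(Y)]$, which is impossible. ∎

The next proof is the Erdős–Pósa argument of Robertson and Seymour [20].

**Lemma 7.** If (1) holds, there is a constant $c_0$ such that every $G\in\mathcal C$ has a set $X_0$ of at most $c_0$ vertices with $G-X_0\in\mathcal C^\circ$.

*Proof.* By Lemma 5, the class 𝒞 excludes some disjoint union of copies of $K_{2,3}$. So $G$ has a rooted tree decomposition whose width is bounded by a constant.

Let $F$ be a forbidden minor with components $F_1,\dots,F_a$. Repeat the following step as long as possible. Choose a lowest node $y$ such that the undiscarded vertices in bags at or below $y$ contain a minor model of some unmarked $F_i$. Mark that $F_i$, add the bag of $y$ to a set $S_F$, and discard all vertices in bags at or below $y$.

The models found are disjoint, so some $F_i$ is never marked. Each component of $G-S_F$ either remains undiscarded, or is discarded in one step and lies in the subtree of a single child of that step's node $y$. In both cases it has no $F_i$ minor.

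Let $X_0$ be the union of the sets $S_F$. Each forbidden minor now has a component that is not a minor of $G-X_0$. Hence $G-X_0\in\mathcal C^\circ$. ∎

## 4. The algorithm

We show that when 𝒞 has no witness, membership in 𝒞 has a certificate that can be checked by local conditions, one acyclicity condition and one finite-state global condition.

### 4.1 Certificates

Fix a finite set of *hub names*, whose size is chosen in Lemma 8. A **bead** is a named graph whose names are $s$, $t$ and some hub names. A **necklace** is made from a cyclic sequence of at least three beads: identify the $t$ of each bead with the $s$ of the next, identify equally named hubs, and keep only the hub names.

Let $\theta$ be a type that uses only hub names, and let $\mathfrak B$ be a family of sets of bead types. Call $(\theta,\mathfrak B)$ **safe** if
$$J_0\oplus\Lambda_1\oplus\dots\oplus\Lambda_j\in\mathcal C$$
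whenever $j\ge0$, the graph $J_0$ has type $\theta$, and each $\Lambda_i$ is a necklace whose bead types all lie in one member of $\mathfrak B$. That member may depend on $i$. There are finitely many pairs $(\theta,\mathfrak B)$, so the list of safe pairs can be built into the algorithm.

A **certificate** for a graph $J$ consists of:

- a set $X$ of hubs with distinct hub names;
- an orientation of $J-X$ with out-degrees at most 3;
- a *parent* $\pi(v)\in N^+(v)$ for every vertex $v$ of $J-X$ that is not a sink;
- a set $Z\subseteq V(J)\setminus X$, and a set $\beta(z)$ of bead types for each $z\in Z$.

It must satisfy five conditions. The first three are:

- **(C1)** $N^+(v)\setminus\{\pi(v)\}\subseteq N^+(\pi(v))$ for every non-sink $v$.
- **(C2)** Each $z\in Z$ has exactly one out-neighbour, which lies in $Z$, and has exactly one in-neighbour in $Z$. Also $\beta(z)=\beta(\pi(z))$.
- **(C3)** The edges $v\pi(v)$ with $v\notin Z$ form a forest.

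These conditions partition $V(J)\setminus X$ into rooted trees. The roots are the sinks and the vertices of $Z$, and $Z$ induces disjoint directed cycles. The words child, ancestor and descendant refer to these trees.

Using (C1) and induction from the roots, each $N^+(v)$ is a clique. By the same induction, each member of $N^+(v)$ is either a proper ancestor of $v$, or is $\pi(z)$ where $z\in Z$ is the root of $v$.

Let $D(v)$ consist of $v$ and its descendants. Let $J_v$ be the subgraph formed by $D(v)$, all edges with tail in $D(v)$, all edges between $D(v)$ and $X$, and the ends of these edges. By (C1), the non-hub vertices of $J_v$ form the disjoint union of $D(v)$ and $N^+(v)$.

For $z\in Z$, regard $J_z$ as a bead with $s=z$ and $t=\pi(z)$. Put
$$J_0=J[X]\cup\bigcup_{v\text{ a sink}}J_v .$$
Then $J$ is the gluing, along the hubs, of $J_0$ and one necklace for each directed cycle of $Z$. The last two conditions are:

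- **(C4)** The type of the bead $J_z$ belongs to $\beta(z)$, for each $z\in Z$.
- **(C5)** The pair $(\text{type of }J_0,\ \{\beta(z):z\in Z\})$ is safe.

**Lemma 8.** Suppose 𝒞 has no witness. With a sufficiently large constant number of hub names, a graph has a certificate if and only if it belongs to 𝒞.

*Proof.* A graph with a certificate belongs to 𝒞 by the definition of safety. Conversely, let $J\in\mathcal C$.

*Step 1: the orientation.* Start with the hubs $X_0$ from Lemma 7, and apply Lemma 6 to each component of $J-X_0$.

In a chordal component, take a perfect elimination order. Orient each edge forwards, and let $\pi(v)$ be the earliest out-neighbour of $v$.

In a component with a hole $Q$, orient $Q$ cyclically and put its vertices in $Z$. Treat each graph $J[Y\cup N(Y)]$ from Lemma 6 as in the chordal case, using an order that ends with $N(Y)$ in the direction of $Q$.

There is no $K_5$, so out-degrees are at most 3. For $z\in Z$, let $\beta(z)$ be the set of bead types on the necklace containing $z$. Conditions (C1)–(C4) now hold.

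*Step 2: removing rare necklaces.* The *signature* of a necklace consists of its type and its set of bead types. So far at most $c_0$ hub names have been used, so the number of signatures is bounded. Let $\mu$ be the number of types over these $c_0$ names. Call a signature *frequent* if at least $\mu$ necklaces have it.

In every necklace whose signature is not frequent, turn one vertex of the hole into a hub. The remainder of that component is chordal, and we reorient it as in Step 1. This adds a bounded number of hubs, which fixes the number of hub names. The other necklaces and their beads do not change.

Let $J_0$ now refer to this modified structure. Choose one necklace of each frequent signature, say $\Lambda_1,\dots,\Lambda_a$. It remains to prove (C5).

*Step 3: repeating necklaces.* Among the gluings of $0,1,\dots,\mu$ copies of $\Lambda_i$, two have the same type. So once there are at least $\mu$ copies, their number can be made arbitrarily large without changing the type of their gluing.

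In $J$, replace each necklace by the chosen one with its signature, increase the numbers of copies in this way, and delete surplus copies. This shows that
$$J_0\oplus\Lambda_1\oplus\dots\oplus\Lambda_a$$
is repeatable when *all* of $V(J_0)$ is regarded as the set of hubs.

*Step 4: lengthening necklaces.* Write $\Lambda^{(r)}$ for the necklace whose bead sequence is that of $\Lambda$ repeated $r$ times. In the graph of Step 3, cut one $\Lambda_i$ open by omitting one identification between consecutive beads. It has at least four beads, so this gives a pattern $R$ with hubs $V(J_0)$.

The graph $R^1$ is repeatable. Since there is no witness, so is $R^2$. Hence replacing $\Lambda_i$ by $\Lambda_i^{(2)}$ preserves repeatability. By iteration,
$$J_0\oplus\Lambda_1^{(2^j)}\oplus\dots\oplus\Lambda_a^{(2^j)}\quad\text{is repeatable for every }j.\tag{2}$$

*Step 5: safety.* Consider any gluing as in the definition of safety. Replacing parts by parts of the same type, we may assume that its first term is $J_0$, and that each necklace consists of copies of beads of a single $\Lambda_i$.

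A necklace with such beads $b_1,\dots,b_\ell$ is a minor of $\Lambda_i^{(2^j)}$, with the hubs fixed, whenever $2^j\ge\ell$. Indeed, keep $b_1$ from the first repetition, $b_2$ from the second, and so on. In every other bead, contract the edge $st$ and delete the remaining non-hub vertices. Then delete any unwanted edges to hubs.

By (2) and minor-closure, the gluing is in 𝒞. ∎

### 4.2 Finding the best certified subgraph

**Lemma 9.** A maximum-weight set $W\subseteq V(G)$ such that $G[W]$ has a certificate can be found in time $2^{O(w)}n$.

*Proof.* We first encode certificates by vertex labels from a fixed finite set.

Colour the non-hubs with 25 colours so that the ends of every directed path with one or two edges get different colours. This is possible because the conflict graph has an orientation with out-degrees at most $3+9=12$, and so is 24-degenerate.

In $J_v$, name the vertices of the clique $\{v\}\cup N^+(v)$ by their colours, and keep the hub names. Let $\operatorname{star}(v)$ consist of $v$ and its edges to its out-neighbours and to hubs, named in the same way. Then
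$$J_v=\operatorname{star}(v)\ \oplus\bigoplus_{u\text{ a child of }v}\bigl(J_u\text{ with the name of }u\text{ forgotten}\bigr).\tag{3}$$

The label of a hub records its name and the names of its adjacent hubs. The label of a non-hub $v$ records:

- its colour;
- a list of at most three other colours, those of $N^+(v)$, with the parent's colour marked;
- the names of its adjacent hubs;
- the type of $J_v$;
- whether $v\in Z$ and, if so, $\beta(v)$.

We subject a labelling of $G[W]$ to three kinds of tests.

*Local tests.* The lists of adjacent hubs are correct. On each edge between non-hubs, exactly one end lists the other's colour; this defines the orientation. Each non-hub has exactly one neighbour of each listed colour. For each non-sink $v$, there are exactly $|N^+(v)|-1$ triangles $v,\pi(v),y$ with $v\to y$ and $\pi(v)\to y$; this is (C1). Finally, (C2) holds, and (C4) and equation (3) hold for the recorded types.

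*The forest test.* Condition (C3) holds. Whether an edge belongs to this forest is determined by the labels of its ends.

*The global test.* No hub name is used twice, and (C5) holds for the recorded types.

Every certificate gives a labelling that passes. Conversely, a labelling that passes satisfies (C1)–(C3). Induction from the leaves using (3) then shows that its recorded types are correct, so it describes a certificate.

The local tests at $v$ depend only on its label and on a sum, in a fixed finite commutative monoid, of contributions from the edges and triangles containing $v$. This monoid is a product of truncated counters and the monoid of types. Each contribution is determined by labels. The global test similarly depends on one such sum over all labels.

Now run dynamic programming on a nice tree decomposition of width $O(w)$ with an empty root bag. Process each edge or triangle when its first vertex is forgotten; at that moment all its vertices are in the bag. A *state* specifies:

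- for each bag vertex, either that it is deleted, or its label and current local sum;
- the global sum over the forgotten vertices.

There are $2^{O(w)}$ states, and they suffice for the local and global tests.

For the forest test we use the rank-based pruning of [5, 11]. For each state, store a list of partial solutions. Each entry has a weight and a forest $P$ on the bag, whose components record which bag vertices are connected by the forest edges processed so far. Discard any partial solution in which these edges contain a cycle. Define
$$\xi_P=\bigwedge_{uv\in E(P)}(e_u+e_v)$$
in the exterior algebra of $\mathbb F_2^{\text{bag}}$, which has dimension $2^{O(w)}$. An acyclic completion likewise defines a forest $P'$. The combined edge set is acyclic exactly when $\xi_P\wedge\xi_{P'}\neq0$.

Scan the list in order of decreasing weight, keeping an entry only if its vector is independent of those already kept. A discarded vector is a sum of kept vectors of at least its weight. If it has nonzero product with $\xi_{P'}$, so does one of them. Pruning therefore preserves the optimum and leaves lists of size $2^{O(w)}$. Each node, including a join node, takes time $2^{O(w)}$. ∎

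Lemmas 8 and 9 prove **Theorem 1(a)**.

## 5. The lower bounds

We use only the following hypothesis, a subexponential analogue of the one studied by Lampis [14].

> **(PW)** Satisfiability of a CNF formula $\varphi$, given a path decomposition of its primal graph with bags of size at most $p$, cannot be decided in time $2^{o(p)}|\varphi|^{O(1)}$.

FPT ≠ W[1] implies (PW) by a standard argument. Encode $\kappa$-CLIQUE on $n$ vertices using $\kappa$ blocks of $\lceil\log n\rceil$ variables. For each pair of blocks, forbid each pair of codes that is not an edge by one clause. Use a single bag, so $p=\kappa\lceil\log n\rceil$. Suppose the running time is $2^{p/\delta(p)}n^{O(1)}$, with $\delta$ computable, nondecreasing and unbounded. This is polynomial if $\delta(p)\ge\kappa$. Otherwise $p$ is bounded by a computable function of $\kappa$.

Our reduction transmits $p$ bits as a permutation of $O(p/\log p)$ objects. The chain of row and column connectors, and the use of completely joined options, follow [7], which builds on [16].

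### 5.1 Encoding assignments by permutations

**Lemma 10.** From $\varphi$ and its path decomposition, one can compute in polynomial time an integer $k=O(p/\log p)$ and 3-CNF formulas $\psi_1,\dots,\psi_d$ on disjoint sets of variables. Each $\psi_c$ comes with a path decomposition of width $O(k)$ and two disjoint $k\times k$ arrays $P_c,Q_c$ of its variables, such that:

1. every assignment satisfying $\psi_c$ makes $P_c$ and $Q_c$ permutation matrices;
2. $\varphi$ is satisfiable if and only if all the $\psi_c$ can be satisfied with $Q_c=P_{c+1}$ for every $c<d$.

*Proof.* Let the bags be $S_1,\dots,S_d$, and put $S_0=\emptyset$. After repeating bags, assign each clause to its own bag containing its variables. Greedily give each variable a slot in $\{1,\dots,p\}$ so that variables in a common bag have different slots.

Then $\varphi$ is satisfiable exactly when there are strings $y_0,\dots,y_d$ such that, for each $c$:

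> (∗) $y_{c-1}$ and $y_c$ agree on the slots of $S_{c-1}\cap S_c$, and $y_c$ satisfies the clause assigned to $S_c$, if there is one.

Take the least $\ell$ with $\ell2^\ell\ge p$, and put $k=2^{\ell+1}$. A permutation matrix encodes a string as follows. In each of its first $k/2$ rows, count the columns to the left of the row's 1 that were not used by earlier rows. Write this count modulo $2^\ell$ using $\ell$ bits. At each of these rows more than $2^\ell$ columns are still unused, so every string of length $\ell2^\ell$ has an encoding.

Consider a straight-line Boolean program that guesses $P_c$ and $Q_c$ together, row by row. It checks that both are permutation matrices and that their strings, taken as $y_{c-1}$ and $y_c$, satisfy (∗). It needs only $O(k)$ one-bit registers: the current rows, the sets of used columns, counters, and a flag for the clause. Its length is polynomial in $k$.

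Introduce a fresh variable for every guess and every binary gate, and express the gates and checks by clauses of size at most 3. This gives $\psi_c$. For each instruction, take a bag consisting of its new variable and the variables currently held in the registers. These bags form the required path decomposition. ∎

### 5.2 The graph

Fix three objects:

- a pattern $R$ with hubs $X$;
- a hubbed graph $K$ with $K[X]=R[X]$, such that $K-X$ is a clique on $\omega\ge1$ vertices;
- a positive integer $q$.

In $R-X$, let $A_s=N(s)$ and $A_t=N(t)$, and let $T$ be the set of vertices outside $\{s,t\}\cup A_s\cup A_t$. Since $s$ and $t$ are at distance at least 4, the sets $A_s,A_t$ are disjoint and have no edges between them.

We build a graph $\Gamma$ with hubs $X$ from the formulas of Lemma 10. Every copied vertex has the same hub neighbours as its original.

**Gadgets.** Each variable has a gadget with two *options*, true and false. Each clause has a gadget with one option per literal. Options are disjoint vertex sets. Completely join any two options in the same gadget. Also completely join the option of each literal to the variable option that falsifies that literal.

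**Connectors.** For each $c<d$, add $k$ copies $v_{c,1},\dots,v_{c,k}$ of the identified vertex $s=t$ of $R^1$. Also add $k$ copies $T_{c,1},\dots,T_{c,k}$ of $R[T]$.

**Payloads.** For each $c<d$, put a copy of $R[A_s]$ in the true option of $Q_c[i,j]$, and a copy of $R[A_t]$ in the true option of $P_{c+1}[i,j]$. Attach each of these copies to $v_{c,i}$ and $T_{c,j}$ as in $R^1$.

**Padding.** Put $2q$ disjoint copies of $K-X$ in every option. Then add copies of a single vertex of $K-X$ until all options have the same constant size $M\ge3q$.

The *budget* is
$$b=\sum_{\text{gadgets }g}(|g|-M).$$

The graph $\Gamma$ has polynomial size and a path decomposition of width $O(k)$. To obtain it, concatenate the decompositions of the $\psi_c$ and replace variables by their gadgets. Add each clause gadget to its own copy of a bag containing the clause's variables. Finally, add $X$ and the connectors with indices $c-1$ and $c$ to all bags that came from $\psi_c$.

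**Lemma 11.**

- (a) If $\varphi$ is satisfiable, one can delete $b$ non-hubs from $\Gamma$ to obtain an induced subgraph of $m\cdot(R^1+K)$ with the same hubs, for some $m$.
- (b) Let $e\ge0$, and let $\Gamma'$ arise from $\Gamma$ by deleting at most $b-e$ non-hubs. If $\Gamma'$ has no $K_{q,q}$ subgraph, then $\Gamma'-X$ contains $e$ disjoint copies of $K_{\omega+1}$.
- (c) In the situation of (b), suppose that $\varphi$ is unsatisfiable and $\Gamma'-X$ contains no $K_{\omega+1}$. Then $\Gamma'$ contains an induced $R^r$ with hubs $X$, for some $r\ge2$.

*Proof.* First suppose that we keep all connectors and exactly one option per gadget, and that no two kept options are joined. The kept variable options then satisfy every $\psi_c$, so all the matrices are permutation matrices.

Each $T_{c,j}$ is attached to exactly one kept copy of $A_s$ and one of $A_t$. Together they form a copy of $R$ whose terminals are $v_{c,i}$ and $v_{c,i'}$, where $Q_c[i,j]=P_{c+1}[i',j]=1$. The terminals are identified when $i=i'$. Thus each cycle of length $r$ in the permutation $i\mapsto i'$ gives an induced $R^r$. All these cycles have length 1 exactly when $Q_c=P_{c+1}$. The other kept non-hubs are padding.

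Together with Lemma 10, this proves (a): keep the options of a suitable assignment and one true literal from each clause.

For (b), consider a gadget in which $\Gamma'$ retains $M+f$ vertices, where $f\ge0$. There are at most three options, so some option $O$ retains at least $q$ vertices. Let $f'$ be the number of vertices retained in the other options. Then $f'\ge f$, and $f'<q$ because there is no $K_{q,q}$.

It follows that $O$ has lost fewer than $q$ vertices, so more than $q$ of its padding cliques are intact. Pairing the $f'$ outside vertices with distinct intact cliques gives $f'$ disjoint copies of $K_{\omega+1}$. The values $f$ of these gadgets sum to at least $e$, which proves (b).

In (c), the same argument shows that every gadget retains at most $M$ vertices, with equality only if it retains exactly one whole option. The budget forces equality everywhere and leaves all connectors intact. No two kept options are joined, since there is no $K_{q,q}$. The first two paragraphs therefore apply. As $\varphi$ is unsatisfiable, $Q_c\ne P_{c+1}$ for some $c$, and we obtain an $R^r$ with $r\ge2$. ∎

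### 5.3 Amplification

A class with disconnected forbidden minors may tolerate a bounded number of violations. We deal with this by repeating $\Gamma$.

Let $R$ be a witness, and choose $q$ with $K_{q,q}\notin\mathcal C$. Choose $K$ with $\omega$ as large as possible, subject to $R^1+K$ being repeatable. The value $\omega=1$ is attainable by copying one non-hub vertex of $R^1$. A maximum exists because 𝒞 excludes some clique.

There are finitely many, say $\nu$, hubbed graphs $K'$ with $K'[X]=R[X]$ whose non-hubs form a clique of size $\omega+1$. Choose $m_0$ so that
$$m_0\cdot R^2\notin\mathcal C\qquad\text{and}\qquad m_0\cdot(R^1+K')\notin\mathcal C\ \text{ for all such }K'.$$
Fix an integer $\gamma\ge0$. Put $m_1=\nu m_0$ and $L=2m_1+m_0+\gamma$, and let
$$G=L\cdot\Gamma+(Lb+\gamma+m_0)\cdot R^1 .$$

**Lemma 12.** If $\varphi$ is satisfiable, deleting some $Lb$ non-hubs from $G$ leaves a graph in 𝒞. If $\varphi$ is unsatisfiable, no set of at most $Lb+\gamma$ non-hubs does so.

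*Proof.* The first claim follows from Lemma 11(a) and the repeatability of $R^1+K$.

For the second, suppose such a set exists. At least $m_0$ of the extra copies of $R^1$ are intact. So the copies of $\Gamma$ together retain fewer than $m_1$ disjoint non-hub cliques of size $\omega+1$. Otherwise $m_0$ of these cliques would attach to the hubs in the same way, giving some $m_0\cdot(R^1+K')$.

Let $b_i$ be the number of deletions in the $i$-th copy of $\Gamma$. By Lemma 11(b),
$$\sum_i\max(b-b_i,0)<m_1 .$$
Since $\sum_i b_i\le Lb+\gamma$, fewer than $m_1+\gamma$ copies have $b_i>b$. Also, fewer than $m_1$ copies retain a non-hub $K_{\omega+1}$. Lemma 11(c) therefore applies to at least $m_0$ copies, and each of them contains some $R^r$ with $r\ge2$.

The graph $R^2$ is a minor of $R^r$ with the hubs fixed: contract hub-avoiding $s$–$t$ paths in $r-2$ of the copies of $R$. So the remaining graph has an $m_0\cdot R^2$ minor, a contradiction. ∎

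**Proof of Theorem 1(b).** Take $\gamma=0$. Give each hub weight $Lb+1$ and all other vertices weight 1. The graph $G$ has polynomial size and a path decomposition of width $w=O(p/\log p)$, so $w\log w=O(p)$. By Lemma 12, a $2^{o(w\log w)}n^{O(1)}$ algorithm would contradict (PW). ∎

**Proof of Theorem 1(c).** Convert $\varphi$ to 3-CNF by the usual splitting of clauses, which increases the bag size by a constant. Build $\Gamma$ directly from this formula, with no hubs, connectors or payloads. Let $K$ be the largest clique in $\mathcal C^\circ$. It is nonempty because 𝒞 contains all edgeless graphs. Choose $q$ as above and $m_1$ with $m_1\cdot K_{\omega+1}\notin\mathcal C$, and take $2m_1$ copies of $\Gamma$. The resulting graph has pathwidth $O(p)$.

If $\varphi$ is satisfiable, $2m_1b$ deletions suffice. Conversely, given a solution of that size, the count in Lemma 12 yields a copy with at most $b$ deletions and no $K_{\omega+1}$. By the proof of Lemma 11, this copy encodes a satisfying assignment. ∎

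## 6. Decidability and the unweighted problem

**Proof of Theorem 1(d).** Let $h$ be the maximum of $|V(F)|+|E(F)|$ over the forbidden minors $F$. We claim that a hubbed graph $J$ is repeatable if and only if $h\cdot J\in\mathcal C$.

Take a minor model of $F$ in $m\cdot J$, and choose an edge realizing each edge of $F$. Keep at most $|E(F)|$ copies of $J$ that contain these edges. Give each branch set one new private copy of $J$, and project onto it all of the branch set's non-hub vertices outside the kept copies. The branch sets remain connected and disjoint. So $F$ is a minor of $h\cdot J$, which proves the claim.

If $K_{2,3}\in\mathcal C^\circ$, there is a witness by Lemma 5. Otherwise 𝒞 excludes the planar graph $h\cdot K_{2,3}$, and we can compute a bound $\tau$ on its treewidth. Every witness has treewidth at most $\tau+2$, because $R-\{s,t\}$ is a subgraph of $R^1$.

The graphs $h\cdot R^1$ and $h\cdot R^2$ are obtained from $(R,X,s,t)$ by MSO transductions. Being a witness is therefore an effectively given MSO property, and its satisfiability on graphs of treewidth at most $\tau+2$ is decidable. ∎

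**Lemma 13.** If 𝒞 has no hub-free witness, then $\mathcal C^\circ$ has no witness at all.

*Proof.* Let $R$ be a pattern with $R^1$ repeatable for $\mathcal C^\circ$. Let $R_0$ be the component of $R-X$ containing $s$ and $t$. Its image in $R^1$ contains a hole. If $R_0$ had a hub neighbour, then $2\cdot R^1$ would have a $B_2$ minor, contrary to Lemma 5. So $R_0$ is a component of $R$. Let $J$ be the rest of $R$, with its hubs.

Fix $m$. Let $R'$ be the disjoint union of $R_0$ and $(2m)\cdot J$, regarded as a pattern with no hubs. Then $(R')^1$ is a subgraph of $(2m)\cdot R^1$, so it lies in $\mathcal C^\circ$. By (1), so does $(R')^2$. The disjoint union of $m$ copies of $(R')^2$ is then in $\mathcal C^\circ$, and it contains $m\cdot R^2$. Hence $R^2$ is repeatable for $\mathcal C^\circ$. ∎

**Proof of Theorem 2.** For a hub-free witness, Lemma 12 gives unweighted instances with any fixed additive gap $\gamma$. A class of unbounded treewidth contains all planar graphs. Its core therefore contains $K_{2,3}$, and it has a hub-free witness by Lemma 5.

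If there is no hub-free witness, solve $\mathcal C^\circ$-DELETION using Lemma 13 and Theorem 1(a). The result is feasible for 𝒞, and by Lemma 7 it is within $c_0$ of the optimum. ∎

**Proof of Theorem 3.** Here 𝒞 is closed under disjoint unions, so $\mathcal C=\mathcal C^\circ$. By Lemma 13, it has either no witness or a hub-free witness. It suffices to show that (1) is equivalent to closure under triangle-preserving 2-lifts.

For a hub-free pattern, $R^2$ is the 2-lift of $R^1$ that crosses the edges formerly incident with $t$. The distance condition makes this lift triangle-preserving. So closure implies (1).

Conversely, assume (1), and let $G\in\mathcal C$ be connected. Up to isomorphism, a 2-lift is determined by the parity of the number of crossed edges on each cycle. Induced cycles generate the cycle space, and by Lemma 6 the graph $G$ has at most one hole. Thus a triangle-preserving 2-lift is either two copies of $G$, or the unique such lift in which the hole has odd parity. The latter is $R^2$, where $R$ is obtained by cutting the necklace $G$ open as in Lemma 8. Both lifts belong to 𝒞. ∎

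**Proof of Theorem 4.** Let 𝒞 be the class of $H$-minor-free graphs. There are three cases.

*Case 1: some component $H_1$ of $H$ is not a minor of the banner.* Every proper minor of $K_{2,3}$ is a minor of the banner or of the diamond $K_4-e$. Every proper minor of the diamond is a minor of the banner. Neither $K_{2,3}$ nor the diamond is a minor of $B_2$. So $H_1$ is not a minor of both $K_{2,3}$ and $B_2$, and one of these two graphs lies in $\mathcal C^\circ$. Lemma 5 and Theorem 2 give the lower bound.

*Case 2: every component is a minor of the banner, and one is $P_5$.* Let $a\ge1$ count the components that are $P_5$ or the banner. The other components form a graph $H'$ with no $P_5$ minor.

Build $\Gamma$ without hubs, taking $R$ to be a path with four edges, $K=K_4$ and $q=|V(H)|$. Add a disjoint $K_{5a-1}$ and $b+1$ disjoint copies of $H'$. The budget is $b$.

If $\varphi$ is satisfiable, use Lemma 11(a). Only the large clique then has a $P_5$ minor, and it has no room for $a$ disjoint ones. So the remaining graph is in 𝒞.

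Suppose that $\varphi$ is unsatisfiable and there is a solution within the budget. A copy of $H'$ survives. Let $j$ be the number of vertices deleted from the large clique.

- If $j\ge1$, Lemma 11(b) gives $j$ disjoint surviving copies of $K_5$ in $\Gamma$. The large clique contains at least $a-j$ more.
- If $j=0$, Lemma 11(c) gives a surviving $K_5$ or a cycle of length at least 8 in $\Gamma$, and hence a $P_5$. The large clique contains $a-1$ disjoint copies of $K_5$.

Either way an $H$ minor survives, a contradiction. This proves the lower bound.

*Case 3: every component is a minor of the banner other than $P_5$.* We show that there is no witness. Let $R$ be a pattern, and suppose $m\cdot R^2$ contains a minor model of $H$. For $r=1,2$, let $Y_r$ be the component of $R^r-X$ containing the terminals. The graph $Y_1$ contains a hole.

Removing all copies of $Y_2$ from $m\cdot R^2$ leaves the same graph as removing all copies of $Y_1$ from $(2m)\cdot R^1$. It therefore suffices to replace the model of each component $H_i$ that meets a copy of $Y_2$. The new model will use a fresh copy of $Y_1$ and at most one hub of the old model. We use the fact that a connected graph containing a hole and another vertex has a banner minor.

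- If the old model is not contained in that copy of $Y_2$, it contains a hub $x$ adjacent to $Y_2$, and hence to $Y_1$. Then $Y_1$ together with $x$ has a banner minor.
- If $Y_1$ is not a cycle, it has a banner minor by itself.
- Otherwise $H_i$ is a minor of the cycle $Y_2$. By the assumption of this case, it is a path or cycle on at most four vertices. So it is a minor of $Y_1$.

Thus $H$ is a minor of some $m'\cdot R^1$, and $R$ is not a witness. Theorem 1(a) applies. ∎

## 7. Remark: blocks of bounded size

The same tools give the dichotomy of Bonnet, Brettell, Kwon and Marx [7] under FPT ≠ W[1]. Consider a hereditary class defined by a finite list of allowed blocks, each with at most $d$ vertices. This class is MSO-definable, so it has finitely many types over each finite set of names.

If all allowed blocks are chordal, use certificates with $X=Z=\emptyset$ and out-degree bound $d-1$. Lemma 9 applies with a larger constant number of colours.

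Otherwise, let $R$ be a path whose length is that of the longest hole in the class. Let $K$ be the largest clique in the class, and put $q=d$. Lemma 11(a) and (c) show that $\Gamma$ has a solution of size $b$ exactly when $\varphi$ is satisfiable.

## References

1. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. I. General upper bounds. *SIAM J. Discrete Math.* 34 (2020).
2. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. II. Single-exponential algorithms. *Theoret. Comput. Sci.* 814 (2020).
3. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. III. Lower bounds. *J. Comput. Syst. Sci.* 109 (2020).
4. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. *SIAM J. Comput.* 52 (2023). arXiv:1907.04442.
5. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inf. Comput.* 243 (2015).
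6. H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov, M. Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM J. Comput.* 45 (2016).
7. É. Bonnet, N. Brettell, O. Kwon, D. Marx. Generalized feedback vertex set problems on bounded-treewidth graphs: chordality is the key to single-exponential parameterized algorithms. arXiv:1704.06757.
8. Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
9. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
10. M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij, J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. *ACM Trans. Algorithms* 18 (2022).
11. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *J. ACM* 63 (2016).
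12. T. Koana, S. Kumabe. On problems exactly as hard as FPT = W[1]. arXiv:2612.10657.
13. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668.
14. M. Lampis. The primal pathwidth SETH. arXiv:2403.07239.
15. J. Lee, R. Sharma, S. Wiederrecht. Hitting minors: stronger lower bounds. arXiv:2610.17664.
16. D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47 (2018).
17. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.
18. OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
19. M. Pilipczuk. A tight lower bound for Vertex Planarization on graphs of bounded treewidth. *Discrete Appl. Math.* 231 (2017).
20. N. Robertson, P. D. Seymour. Graph minors. V. Excluding a planar graph; XX. Wagner's conjecture. *J. Combin. Theory Ser. B* 41 (1986); 92 (2004).
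21. M. Włodarczyk. Tight bounds for Chordal/Interval Vertex Deletion parameterized by treewidth. ICALP 2023. arXiv:2305.03440.
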